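\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\EPO}{\ensuremath{\mathrm{EPO}^{\star}}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\FS}{\mathcal{F}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\gepo}{>_{\mathsf{epo}\star}}
\newcommand{\geqepo}{\geqslant_{\mathsf{epo}\star}}
\newcommand{\irew}{\xrightarrow{\mathsf{i}}}
\newcommand{\dl}{\operatorname{dh}}
\newcommand{\depth}{\operatorname{dp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rc}{\operatorname{rc}^{\mathsf{i}}}
\newcommand{\FEXP}{\mathsf{FEXP}}

\begin{document}

\title{A Direct Proof that the Exponential Path Order Captures Exponential Time}
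\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avanzini, Eguchi and Moser showed that constructor rewrite systems compatible
with the exponential path order \EPO\ have at most exponential innermost
runtime complexity, and that they compute exactly the exponential time
functions. We give short, self-contained proofs of both results. The runtime
bound follows by a direct induction on function calls, without an auxiliary
order, an interpretation of terms, or an extension of the rewrite system. The
proofs also identify the exponent: $k$ normal arguments correspond exactly to
time $2^{O(n^k)}$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

This paper deals with the runtime of term rewrite systems (TRSs), and with the
use of termination orders to describe complexity classes.

A termination proof bounds the length of derivations, and a sufficiently
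restrictive order yields a bound of interest in complexity theory. The
\emph{exponential path order} \EPO\ of Avanzini, Eguchi and
Moser~\cite{AEM10,AEM11} is such a restriction of the lexicographic path order.
Following Bellantoni and Cook~\cite{BC92}, it divides arguments into
\emph{normal} ones, which drive the recursion, and \emph{safe} ones, which may
receive its results. The two kinds are separated by a semicolon.

\begin{example}\label{ex:1}
The TRS $\RS_{\m{tree}}$ has the three rules
\begin{align*}
 \m{grow}(0,0;y) &\to \m{c}(;y,y)\\
 \m{grow}(x,\m{s}(;z);y) &\to \m{grow}(x,z;\m{grow}(x,z;y))\\
 \m{grow}(\m{s}(;x),0;y) &\to \m{grow}(x,x;\m{grow}(x,x;y)).
\end{align*}
Put $N=\binom{n+2}{2}$. Innermost evaluation of
$\m{grow}(\m{s}^n(0),\m{s}^n(0);0)$ takes $2^N-1$ steps and returns the complete
binary tree of depth $2^{N-1}$.
\end{example}

The main theorem of~\cite{AEM10} states that the innermost runtime complexity of
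a constructor TRS compatible with \EPO\ is bounded by $2^{O(n^k)}$ for some $k$.
The proof given there defines a second path order, on sequences of terms, and
bounds its descending chains. It then isolates a set of terms closed under
rewriting and interprets these terms as sequences, so that steps at the root and
in contexts become descents. This works for completely defined systems. The
general case is reduced to that one by adding infinitely many rules and proving
a simulation lemma.

None of these constructions is needed. When a call is made, its normal arguments
have already been evaluated and are no deeper than the input, so the evaluation
of its safe arguments cannot change them. The rank of the called symbol and the
depths of the normal arguments form a tuple with only polynomially many possible
values. Each call gives rise to boundedly many direct calls, all with
lexicographically smaller tuples. Calls therefore form a tree of bounded degree
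and polynomial height. Section~\ref{s:soundness} turns this into a proof of
about one page, including its only lemma.

We also reprove the characterisation of the exponential time functions that
accompanies the bound. For completeness, \cite{AEM10} relies on the function
algebra of Arai and Eguchi~\cite{AraiE09} and its rewriting
counterpart~\cite{E09}. We replace these by five rule schemes. As a by-product,
the number of normal arguments determines the degree of the exponent.

\medskip
\emph{Related Work.}
The order and the three theorems below are due to Avanzini, Eguchi and Moser.
Our contribution lies in the proofs and the exact exponent. The tuple of rank
and depths is also theirs: read as a numeral, it is the exponent in their bound
for the auxiliary order, which builds on~\cite{E09}. We apply it to derivations
directly. The auxiliary order is retained in the conference
version~\cite{AEM11}, and the same method is used by Avanzini and
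Eguchi~\cite{AE13} for a restriction of \EPO\ that captures time $2^{O(n)}$.

Bounding the height of a call tree by the precedence and the size of the
arguments is an idea of Bonfante, Marion and Moyen~\cite{BMM01,BMM11}, who use
it for space bounds under quasi-interpretations. Moser and Schnabl~\cite{MS11}
count steps in a related way for dependency pairs. An outer induction on calls
with a side induction on right-hand sides is familiar from termination proofs in
the style of Buchholz~\cite{B95}. Our completeness proof extends the one
sketched in~\cite{AE13}, where nested recursion iterates a transition function
$2^{O(n)}$ times. The use of sharing to evaluate a TRS with polynomial overhead
comes from~\cite{LM09,AM10}. No result of these papers is assumed below.

\medskip
Section~\ref{s:prel} fixes notation. Section~\ref{s:epostar} recalls the order
and states the results. The runtime bound is proved in
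Section~\ref{s:soundness} and completeness in Section~\ref{s:completeness}.
Section~\ref{s:conclusion} concludes.

\section{Preliminaries}\label{s:prel}

Our terminology is that of~\cite{BN98}. The signature $\FS$ is finite and is the
disjoint union of the \emph{defined symbols} $\DS$ and the \emph{constructors}
$\CS$. A \emph{value} is a term built from constructors and variables. A
\emph{basic} term is a defined symbol applied to values. The \emph{size} $|t|$
counts the occurrences of symbols and variables in $t$. The \emph{depth}
$\depth(t)$ is $0$ for variables and constants, and otherwise exceeds the
largest depth of an argument by one. Thus $\depth(t)<|t|$.

Throughout, $\RS$ is a finite \emph{constructor TRS}: in each rule $l\to r$, the
term $l$ is basic and contains all variables of $r$. We assume neither
left-linearity nor confluence, and normal forms may contain defined symbols. To
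avoid confusion with normal arguments, we call normal forms \emph{irreducible}.
A substitution is irreducible if it maps every variable to an irreducible term.
An \emph{innermost} step $s\irew t$ contracts a redex whose arguments are
irreducible. We write $\dl(t)\in\mathbb{N}\cup\{\infty\}$ for the supremum of
the lengths of innermost derivations from $t$. The \emph{innermost runtime
complexity} is
\[
 \rc_{\RS}(n)=\sup\{\dl(t)\mid t\text{ is basic and }|t|\leqslant n\}.
\]
Since every left-hand side has a defined root, the following two facts are
immediate.
\begin{itemize}
\item[(A)] If $t$ is a value and $\sigma$ is irreducible, then $t\sigma$ is
 irreducible.
\item[(B)] Until its first root step, an innermost derivation from
 $g(t_1,\dots,t_p)$ interleaves innermost derivations from $t_1,\dots,t_p$. A
 root step can occur only if $g$ is defined and all arguments have become
 irreducible.
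\end{itemize}

A word $a_1\cdots a_n$ is identified with the value
$a_1(\cdots a_n(\varepsilon)\cdots)$. By $\FEXP$ we denote the class of
(possibly partial) functions on words that a deterministic Turing machine
computes in time $2^{O(n^k)}$ for some $k$.

\section{Exponential Path Order \EPO}\label{s:epostar}

We recall the order from~\cite{AEM10}. Fix a preorder $\succcurlyeq$ on $\FS$,
the \emph{precedence}, with strict part $\succ$ and equivalence $\sim$. It is
required to be \emph{admissible}: $f\succ c$ whenever $f\in\DS$ and $c\in\CS$.
Fix also a division of the argument positions of each symbol into normal and
safe ones, such that constructors have safe positions only. We list normal
arguments first. The \emph{width} is the largest number of normal positions of a
symbol.

We write $s\approx t$ if $s=t$, or if the roots of $s$ and $t$ are related by
$\sim$, have the same numbers of normal and of safe positions, and corresponding
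arguments are related by $\approx$. The relations $\sqsupseteq$ and $\geqepo$
are the unions of $\approx$ with the relations $\sqsupset$ and $\gepo$ defined
next.

\begin{definition}\label{d:sub}
Let $s=f(s_1,\dots,s_p;s_{p+1},\dots,s_{p+q})$. We have $s\sqsupset t$ if
$s_i\sqsupseteq t$ for some $i$, where $i\leqslant p$ is required when $f$ is
defined.
\end{definition}

\begin{definition}\label{d:epostar}
Let $s$ be as above. We have $s\gepo t$ in the following three cases, where in
the last two $t=g(t_1,\dots,t_{p'};t_{p'+1},\dots,t_{p'+q'})$.
\begin{enumerate}
\item $s_i\geqepo t$ for some $i$.
\item $f\succ g$; moreover $s\sqsupset t_j$ for all $j\leqslant p'$, and
 $s\gepo t_j$ for all $j>p'$.
\item $f\sim g$; for some $i\leqslant\min(p,p')$ we have
 \[
  s_j\approx t_j\ \ (j<i),\qquad s_i\sqsupset t_i,\qquad
  s\sqsupset t_j\ \ (i<j\leqslant p');
 \]
 and $s\gepo t_j$ for all $j>p'$.
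\end{enumerate}
The TRS $\RS$ is \emph{compatible} with this instance of \EPO\ if $l\gepo r$ for
all its rules $l\to r$.
\end{definition}

\begin{theorem}\label{t:main}
Let $\RS$ be a constructor TRS compatible with an instance of \EPO\ of width at
most $k$. Let $d=|\DS|$, and let $m\geqslant 1$ be an integer larger than the
size of every right-hand side. Then for all $n\geqslant 1$,
\[
 \rc_{\RS}(n)\leqslant m^{d\cdot n^k}.
\]
In particular, $\rc_{\RS}(n)$ is bounded by $2^{O(n^k)}$.
\end{theorem}

The proof is given in Section~\ref{s:soundness}.

\begin{example}[Example~\ref{ex:1} continued]
The first rule of $\RS_{\m{tree}}$ is oriented by clause~2. The second and third
are oriented by clause~3, with $i=2$ and $i=1$ respectively. Here $d=1$, $k=2$
and $m=8$, so the innermost runtime complexity is at most $8^{n^2}$.
\end{example}

We turn to the consequences for implicit computational complexity, using the
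semantics of~\cite{AEM10}.

\begin{definition}
Choose a unary symbol $\m{f}\in\DS$ and a finite set of values, called
\emph{non-accepting patterns}. The relation \emph{computed} by $\RS$ for this
choice consists of the pairs $(s,t)$ of values such that $\m{f}(s)$ rewrites to
$t$ by innermost steps and $t$ is not an instance of a non-accepting pattern. If
$\RS$ is confluent, this relation is a partial function.
\end{definition}

As Example~\ref{ex:1} shows, a result written as a tree can have doubly
exponential size. A Turing machine must therefore be allowed to return it as a
term graph, which is also the form in which it is computed in~\cite{AEM10}. For
words the distinction is immaterial, as a word is read off its graph in
polynomial time.

\begin{theorem}[Soundness]\label{t:soundness}
Let $\RS$ be a constructor TRS compatible with an instance of \EPO\ of width at
most $k$, where $k\geqslant1$. Every relation computed by $\RS$ is computable in
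nondeterministic time $2^{O(n^k)}$, and in deterministic time $2^{O(n^k)}$ if
$\RS$ is confluent.
\end{theorem}

\begin{proof}
The machine stores terms in a table. An entry is a variable, or a symbol with
pointers to earlier entries. No entry is stored twice, so terms are equal just
if their pointers are. Matching against a fixed pattern thus takes a bounded
number of look-ups and pointer comparisons.

For an irreducible substitution $\sigma$, given by pointers, the procedure
$\m{eval}(t,\sigma)$ is as follows. If $t$ is a variable, return $t\sigma$. If
$t=g(t_1,\dots,t_p)$, compute $u_j=\m{eval}(t_j,\sigma)$ for $j=1,\dots,p$ and
store $u=g(u_1,\dots,u_p)$. If no rule matches $u$, return $u$. Otherwise choose
a rule $l\to r$ with $u=l\tau$ and return $\m{eval}(r,\tau)$.

Every run traces an innermost derivation from $t\sigma$ and can return only an
irreducible term. Conversely, if an innermost derivation leads from $t\sigma$ to
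an irreducible term $v$, then some run returns $v$. This follows from~(B) by
induction on the length of the derivation, with a side induction on $t$.

On an input $s$ of length $n$, the machine stores $s$ and runs
$\m{eval}(\m{f}(x),\{x\mapsto s\})$. By Theorem~\ref{t:main}, it applies at most
$L=m^{d(n+1)^k}$ rules. Each application of a rule $l\to r$ accounts for $|r|<m$
invocations of $\m{eval}$, and each invocation adds at most one entry. So the
table and the recursion stack hold $O(n+L)$ items, and the running time is
polynomial in $n+L$. Within the same bound the machine checks that the result is
a value and matches no non-accepting pattern, and outputs its graph. A
polynomial in $n+L$ is bounded by $2^{O(n^k)}$. If $\RS$ is confluent, all runs
return the same term, so the first matching rule can always be chosen.
\end{proof}

The converse is proved in Section~\ref{s:completeness}.

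\begin{theorem}[Completeness]\label{t:completeness}
Let $k\geqslant 1$. Every function on words that is computable in time
$2^{O(n^k)}$ is computed by a confluent constructor TRS compatible with an
instance of \EPO\ of width $k$.
\end{theorem}

Theorems~\ref{t:soundness} and~\ref{t:completeness} together give the following.

\begin{corollary}\label{c:char}
The functions on words computed by confluent constructor TRSs compatible with
\EPO\ are exactly those in $\FEXP$. Instances of width at most $k$, for
$k\geqslant 1$, yield exactly the functions computable in time $2^{O(n^k)}$.
\end{corollary}

\subsection{Soundness}\label{s:soundness}

The proof of Theorem~\ref{t:main} needs one observation about values.

\begin{lemma}\label{l:values}
Let $s$ be a value and $\sigma$ a substitution.
\begin{enumerate}
\item If $s\approx t$, then $t$ is a value and $\depth(t\sigma)=\depth(s\sigma)$.
\item If $s\sqsupset t$, then $t$ is a value and $\depth(t\sigma)<\depth(s\sigma)$.
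\item If $s\gepo t$, then $t$ is a value.
\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility, $c\succcurlyeq g$ and $c\in\CS$ imply $g\in\CS$. Each item
follows by induction on the definition of its relation.
(1)~Either $t=s$, or $t$ has a constructor root and the hypothesis applies to
each argument.
(2)~Some argument $s_i$ satisfies $s_i\sqsupseteq t$, so $t$ is a value and
$\depth(t\sigma)\leqslant\depth(s_i\sigma)<\depth(s\sigma)$.
(3)~Under clause~1, use item~1 or the hypothesis. Under clause~2, the root of
$t$ is a constructor, so all its arguments are safe and are values by the
hypothesis. Clause~3 cannot apply, since $s$ has no normal argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $n\geqslant1$. For $f\in\DS$, let $\rk(f)$ be the number of defined symbols
$g$ with $f\succ g$. A \emph{call} is a term $u=f(u_1,\dots,u_p;\vec v)$ in
which $f$ is defined, all arguments are irreducible, and the normal arguments
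$u_1,\dots,u_p$ have depth less than $n$. Its \emph{profile} is
\[
 \bigl(\rk(f),\depth(u_1),\dots,\depth(u_p),0,\dots,0\bigr)
 \ \in\ \{0,\dots,d-1\}\times\{0,\dots,n-1\}^k .
\]
Number the elements of this set from $1$ to $dn^k$ in increasing lexicographic
order, and call the number of its profile the \emph{level} of $u$. Every basic
term of size at most $n$ is a call. So it suffices to prove, by induction on $h$,
that
\[
 \dl(u)\leqslant m^h\quad\text{for every call $u$ of level $h$.}
\]

Put $B=m^{h-1}$. By the induction hypothesis, every call of level less than $h$
admits at most $B$ steps. The arguments of $u$ are irreducible, so any step from
$u$ has the form $u=l\sigma\irew r\sigma$, for a rule $l\to r$ and an
irreducible substitution $\sigma$. Write $l=f(l_1,\dots,l_p;\dots)$. We show by
a side induction on $t$ that
\begin{equation}\label{e:side}
 l\gepo t\quad\text{implies}\quad \dl(t\sigma)\leqslant |t|\cdot B.
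 \tag{$*$}
\end{equation}
For $t=r$ this bounds any derivation from $u$ that starts with the given step by
$1+(m-1)B\leqslant m^h$, as required.

If $t$ is a value, then $t\sigma$ is irreducible by~(A). Suppose it is not. As
the arguments of $l$ are values, Lemma~\ref{l:values} excludes clause~1. Hence
$t=g(t_1,\dots,t_{p'};t_{p'+1},\dots,t_{p'+q'})$, and $l\gepo t$ holds by
clause~2 or~3. Under either clause:
\begin{itemize}
\item Each normal argument $t_j$ satisfies $l_e\sqsupseteq t_j$ for some
 $e\leqslant p$. By Lemma~\ref{l:values} and~(A), the term $t_j\sigma$ is
 irreducible and $\depth(t_j\sigma)\leqslant\depth(l_e\sigma)<n$.
\item Each safe argument $t_j$ satisfies $l\gepo t_j$. By the side induction
 hypothesis, $\dl(t_j\sigma)\leqslant|t_j|\cdot B$.
\end{itemize}
Consider an innermost derivation from $t\sigma$. By~(B), it makes at most
$(|t|-1)\cdot B$ steps before its first root step, all inside safe arguments. If
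a root step occurs, it is applied to a call
\[
 g(t_1\sigma,\dots,t_{p'}\sigma;\vec w).
\]
This call has a smaller level than $u$. Indeed, under clause~2 we have
$\rk(g)<\rk(f)$. Under clause~3 the ranks agree, and Lemma~\ref{l:values} gives
$\depth(t_j\sigma)=\depth(l_j\sigma)$ for $j<i$ and
$\depth(t_i\sigma)<\depth(l_i\sigma)$. So at most $B$ steps remain, the root
step included. This proves~\eqref{e:side}.
\end{proof}

The terms $\vec w$ may be very large and may contain defined symbols. Neither
matters, because the profile ignores safe arguments. This is why $\RS$ need not
be completely defined.

\subsection{Completeness}\label{s:completeness}

We generalise the iteration in Example~\ref{ex:1} to $k$ normal arguments and
apply it to the transition function of a machine.

\begin{proof}[Proof of Theorem~\ref{t:completeness}]
Let $\varphi$ be a function on words over $\Sigma$ that is computable in time
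$2^{O(n^k)}$. A deterministic Turing machine is simulated with polynomial
overhead by a deterministic machine with two stacks, which hold the two halves
of a single tape~\cite{HU79}. Such overhead preserves the bound $2^{O(n^k)}$.

Fix a two-stack machine for $\varphi$, with stack alphabet
$\Gamma\supseteq\Sigma$. Treat its states as binary constructors, so that a
configuration is a value $q(;u,v)$ with $u,v\in\Gamma^*$. For some integer
$c\geqslant 1$, the machine started in $q_0(;\varepsilon,w)$ halts within
$2^{c(n+1)^k}$ moves, where $n$ is the length of $w$. If $\varphi(w)$ is
defined, it halts in a configuration $q_{\m{acc}}(;u,\varphi(w))$, and otherwise
in a different state. We regard a halting configuration as its own successor.

A move inspects only the state and the top of each stack. So for each state $q$
and all patterns
\[
 \alpha\in\{\varepsilon\}\cup\{a(;x)\mid a\in\Gamma\},\qquad
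 \beta\in\{\varepsilon\}\cup\{a(;y)\mid a\in\Gamma\},
\]
the successor of $q(;\alpha,\beta)$ is described by a value
$\delta(q,\alpha,\beta)$ whose variables occur in $\alpha$ or $\beta$.

Put $b=2^{c\cdot k!}$. For a context $C$, let $C^b[y]$ denote $b$ nested copies
of $C$ around $y$. The TRS $\RS_\varphi$ has the following rules, where
$\m{iter}$ has $k$ normal arguments, $1\leqslant i\leqslant k$ and
$a\in\Sigma$.
\begin{align}
 \m{step}(;q(;\alpha,\beta)) &\to \delta(q,\alpha,\beta) \label{r:step}\\
 \m{iter}(\varepsilon,\dots,\varepsilon;y) &\to \m{step}(;\Box)^b[y] \label{r:base}\\
 \m{iter}(x_1,\dots,x_{i-1},a(;x),\varepsilon,\dots,\varepsilon;y)
   &\to \m{iter}(x_1,\dots,x_{i-1},x,\dots,x;\Box)^b[y] \label{r:rec}\\
 \m{out}(;q_{\m{acc}}(;x,y)) &\to y \label{r:out}\\
 \m{f}(x;) &\to \m{out}(;\m{iter}(x,\dots,x;q_0(;\varepsilon,x))) \label{r:main}
\end{align}
This is a left-linear constructor TRS. Its rules do not overlap, because
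in~\eqref{r:rec} the index $i$ is the last normal position not occupied by
$\varepsilon$. Thus it is orthogonal, and hence confluent~\cite{BN98}.

\emph{Compatibility.} Take
$\m{f}\succ\m{out}\succ\m{iter}\succ\m{step}$, with all constructors equivalent
and below $\m{step}$. By clauses~1 and~2, a left-hand side is greater than every
value built from its variables. This orients~\eqref{r:step} and~\eqref{r:out}.
Further applications of clause~2 orient~\eqref{r:base} and~\eqref{r:main}, the
latter because $\m{f}(x;)\sqsupset x$. Rule~\eqref{r:rec}, with left-hand side
$l$, is oriented by $b$ applications of clause~3 at position $i$, since
$a(;x)\sqsupset x$ and $l\sqsupset x$.

\emph{Correctness.} Let $w\in\Sigma^*$ have length $n$. List the tuples
$(n_1,\dots,n_k)$ with $n\geqslant n_1\geqslant\dots\geqslant n_k\geqslant0$ in
increasing lexicographic order, and let $N$ be their number. Sorting maps
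$\{0,\dots,n\}^k$ onto these tuples, at most $k!$ to one, so
$N\geqslant(n+1)^k/k!$. Let $\vec w_j$ be the tuple of suffixes of $w$ whose
lengths form the $j$-th tuple of the list.

Rule~\eqref{r:base} applies to $\vec w_1=(\varepsilon,\dots,\varepsilon)$. For
$j>1$, rule~\eqref{r:rec} passes from $\vec w_j$ to $\vec w_{j-1}$, because the
immediate predecessor of $(n_1,\dots,n_i,0,\dots,0)$ with $n_i>0$ is
$(n_1,\dots,n_{i-1},n_i-1,\dots,n_i-1)$. By induction on $j$, for every
configuration $K$, the term $\m{iter}(\vec w_j;K)$ rewrites innermost to the
configuration reached from $K$ after $b^j$ moves. Now $\vec w_N=(w,\dots,w)$ and
$b^N\geqslant 2^{c(n+1)^k}$. So $\m{f}(w;)$ rewrites innermost to $\m{out}(;K)$,
where $K$ is the halting configuration. This term rewrites to $\varphi(w)$ if
$\varphi(w)$ is defined, and otherwise is irreducible and not a value.

Finally, suppose the input is a value outside $\Sigma^*$. Removing leading
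letters of $\Sigma$ from it never yields $\varepsilon$. So
rule~\eqref{r:base} is never applied, the argument of $\m{out}$ keeps the root
$\m{iter}$, and no value is reached. Therefore $\RS_\varphi$, with no
non-accepting patterns, computes exactly $\varphi$.
\end{proof}

The derivation above applies rule~\eqref{r:step} at least $2^{(n+1)^k}$ times,
starting from a basic term of size $n+2$. Hence the exponent $k$ in
Theorem~\ref{t:main} cannot be lowered.

\section{Conclusion}\label{s:conclusion}

The exponential runtime bound for \EPO\ follows from two properties of
compatible systems: a call makes boundedly many direct calls, and these descend
in a lexicographic order of polynomial size. An induction along that order
applies to all constructor TRSs at once and gives the explicit bound
$m^{dn^k}$. A single iterator supplies the matching lower bound and
completeness. Together they show that instances of \EPO\ with $k$ normal
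arguments capture time $2^{O(n^k)}$, for each $k\geqslant 1$.

\begin{thebibliography}{99}

\bibitem{AraiE09}
T.~Arai and N.~Eguchi.
A new function algebra of EXPTIME functions by safe nested recursion.
\emph{ACM Transactions on Computational Logic}, 10(4), Article 24, 2009.

\bibitem{AE13}
M.~Avanzini and N.~Eguchi.
A new term rewriting characterisation of ETIME functions.
arXiv:1312.7284, 2013.

\bibitem{AEM10}
M.~Avanzini, N.~Eguchi, and G.~Moser.
A path order for rewrite systems that compute exponential time functions
(technical report). arXiv:1010.1128, 2010.

\bibitem{AEM11}
M.~Avanzini, N.~Eguchi, and G.~Moser.
A path order for rewrite systems that compute exponential time functions.
In \emph{Proc.\ RTA 2011}, LIPIcs 10, pages 123--138, 2011.

\bibitem{AM10}
M.~Avanzini and G.~Moser.
Closing the gap between runtime complexity and polytime computability.
In \emph{Proc.\ RTA 2010}, LIPIcs 6, pages 33--48, 2010.

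\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}. Cambridge University Press, 1998.

\bibitem{BC92}
S.~Bellantoni and S.~Cook.
A new recursion-theoretic characterization of the polytime functions.
\emph{Computational Complexity}, 2(2):97--110, 1992.

\bibitem{BMM01}
G.~Bonfante, J.-Y.~Marion, and J.-Y.~Moyen.
On lexicographic termination ordering with space bound certifications.
In \emph{Proc.\ PSI 2001}, LNCS 2244, pages 482--493, 2001.

\bibitem{BMM11}
G.~Bonfante, J.-Y.~Marion, and J.-Y.~Moyen.
Quasi-interpretations a way to control resources.
\emph{Theoretical Computer Science}, 412(25):2776--2796, 2011.

\bibitem{B95}
W.~Buchholz.
Proof-theoretic analysis of termination proofs.
\emph{Annals of Pure and Applied Logic}, 75:57--65, 1995.

\bibitem{LM09}
U.~Dal Lago and S.~Martini.
On constructor rewrite systems and the lambda-calculus.
In \emph{Proc.\ ICALP 2009}, LNCS 5556, pages 163--174, 2009.

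\bibitem{E09}
N.~Eguchi.
A lexicographic path order with slow growing derivation bounds.
\emph{Mathematical Logic Quarterly}, 55(2):212--224, 2009.

\bibitem{HU79}
J.~E.~Hopcroft and J.~D.~Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison-Wesley, 1979.

\bibitem{MS11}
G.~Moser and A.~Schnabl.
The derivational complexity induced by the dependency pair method.
\emph{Logical Methods in Computer Science}, 7(3), 2011. arXiv:0904.0570.

\end{thebibliography}

\end{document}
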